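\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\rank}{rank}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title{Syzygies over Golod rings by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuong, Dao, Eisenbud, Kobayashi, Polini and Ulrich proved that over a Golod
ring each high syzygy of the residue field is a direct sum of lower ones. We
deduce their formula from the numerical definition of a Golod ring by counting
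minimal generators, without Massey operations or Golod's resolution. We also
shorten the proof that three indecomposable summands suffice in embedding
dimension $2$.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Auslander, Buchsbaum and Serre, the residue field of a
singular local ring has an infinite minimal free resolution. Golod rings are
those for which this resolution grows as fast as the Koszul homology permits.
They include all hypersurfaces, and all rings of embedding dimension $2$ other
than Artinian complete intersections \cite{Sc}; see \cite[Section 5]{Av} for a
survey. Their definition involves only the ranks of the free modules in the
resolution, but Cuong, Dao, Eisenbud, Kobayashi, Polini and Ulrich
\cite{CDEKPU} found that it controls the syzygy modules as well. This note
gives a direct passage from the ranks to the modules.

Throughout, $(R,\m,k)$ is a Noetherian local ring and $K$ is the Koszul complex
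on minimal generators $x_1,\dots,x_e$ of $\m$. We write $\mu(M)$ for the
minimal number of generators of a finitely generated module $M$, and
$\syz_j(M)$ for its $j$th minimal syzygy, with $\syz_0(M)=M$. Put
$\beta_j=\mu(\syz_j(k))$. Each $H_j(K)$ is killed by $\m$, and we put
$h_j=\dim_kH_j(K)$. By definition, $R$ is \emph{Golod} if
\[
\sum_{i\ge 0}\beta_it^i=\frac{(1+t)^e}{1-\sum_{j=1}^{e}h_jt^{j+1}}\,.
\]
After clearing the denominator, this says that for every $i\ge0$
\begin{equation}\label{golod}
\beta_i-\binom ei=\sum_{j=0}^{i-2}h_{i-j-1}\,\beta_j\,.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{CDEKPU}}]\label{recurrence}
If $R$ is Golod, then for every $i>e$
\[
\syz_i(k)\cong\bigoplus_{j=i-e-1}^{i-2}\syz_j(k)^{h_{i-j-1}}\,.
\]
In particular, $\syz_{e+1}(k)\cong\bigoplus_{j=0}^{e-1}\syz_j(k)^{h_{e-j}}$.
\end{thm}

The proof in \cite{CDEKPU} rests on two results of Golod \cite{Go}, explained
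in \cite[Section 5.2]{Av}. The first is that \eqref{golod} forces the
differential graded algebra $K$ to carry a trivial Massey operation. The second
is that such an operation makes the tensor product of $K$ with a tensor algebra
into the minimal resolution $F$ of $k$. The theorem is then read off from the
formula for the differential, taken modulo $K$.

We keep the quotient $F/K$, but we need neither of these results, nor any
multiplicative structure. The cokernel of each differential of $F/K$ is an
extension of the first syzygy of the preceding cokernel by a $k$-vector space.
Equation \eqref{golod} says that numbers of generators add in this extension,
and that forces it to split. The complete argument is in
Section~\ref{secproof}, and it uses nothing from Sections~\ref{secdual}
and~\ref{secsummands}.

The closest earlier argument that we know is due to Kobayashi and Mifune
\cite[Theorem 2.1]{KM}. Using truncation triangles and long exact sequences of
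$\operatorname{Ext}$, they show that an object of the bounded derived category
whose homology is killed by $\m$ is isomorphic to its homology if the two have
the same Poincar\'e series. They apply this to Golod modules and do not discuss
Theorem~\ref{recurrence}, although their criterion, applied to $F/K$, would
also yield it. Our splitting step is an elementary counterpart of theirs, in
which a single count of generators replaces the comparison of all
$\operatorname{Ext}$ groups. As a result it also recovers Burke's theorem
\cite{Bu} that the Golod property is decided by $\beta_0,\dots,\beta_{e+1}$
(see Corollary~\ref{finite}). The converse of Theorem~\ref{recurrence}, which
we do not treat, was proved by Cuong and Kobayashi \cite{CK}.

In embedding dimension $2$ more is known. Write $\m^*=\Hom_R(\m,R)$.

\begin{thm}[{\cite[Theorem 5.2]{CDEKPU}}]\label{three}
Suppose that $e\le2$ and that $R$ is not an Artinian complete intersection.
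Then each $\syz_i(k)$ is a direct sum of copies of $k$, $\m$ and $\m^*$, and
$\syz_2(k)\cong\m^*$ when $e=2$. Moreover, there is a set of at most three
indecomposable modules such that each $\syz_i(k)$ is a direct sum of copies of
them.
\end{thm}

The proof in \cite{CDEKPU} uses linkage to identify $\syz_2(k)$, and a case
analysis of the defining ideal of $R$ to decompose it. We replace the former by
a computation with one $2\times2$ determinant (see Lemma~\ref{det}). We replace
the latter by an argument in the ring $\End_R(\m)$, which extends
\cite[Theorem 4.3(b)]{CDEKPU} beyond embedding dimension $2$:

\begin{thm}\label{indec}
If $e\ge2$ and $\m$ is indecomposable, then $\m^*\cong N\oplus k^a$ for some
indecomposable module $N$ and some $a\ge0$.
\end{thm}

For the value of $a$ when $e=2$ we refer to \cite[Theorem 4.3(a)]{CDEKPU}.

\section{$\m^*$ as a syzygy of $k$}\label{secdual}

Let $\iota\in\m^*$ be the inclusion. For $\varphi\in\m^*$ and $r,s\in\m$ we
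have $r\varphi(s)=\varphi(r)s$, that is,
\begin{equation}\label{swap}
r\varphi=\varphi(r)\,\iota\,.
\end{equation}
In the rest of this section $e=2$ and $R$ is not an Artinian complete
intersection. Write $\m=(x,y)$ and
\[
Z=\syz_2(k)=\{(a,b)\in R^2\mid ax+by=0\}\,.
\]

\begin{prop}[{cf.\ \cite[Theorem 2.1, Corollary 5.1]{CDEKPU}}]\label{dual}
We have $\syz_2(k)\cong\m^*$ and $\syz_1(\m^*)\cong\soc R\oplus\m^n$, where
$n=\mu(\m^*)-1$.
\end{prop}

The proof needs the following special case of Wiebe's theorem \cite{Wi} on the
Fitting ideal of $\m$, which we prove directly.

\begin{lem}\label{det}
If $(a,b)$ and $(c,d)$ lie in $Z$, then $ad-bc=0$.
\end{lem}

\begin{proof}
We may complete and write $R=S/I$, with $(S,\n)$ regular local of dimension
$2$. Lift $x,y,a,b,c,d$ to $S$, keeping their names. Then $f=ax+by$ and
$g=cx+dy$ lie in $I$, and we must show that $\Delta=ad-bc$ does too.

Suppose that $f=wf'$ and $g=wg'$ for some nonunit $w=ux+vy$. The relations on
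$x,y$ in $S$ are the multiples of $(y,-x)$, so there are $\lambda,\nu\in S$
with
\[
(a,b)=f'\cdot(u,v)+\lambda\cdot(y,-x),\qquad
(c,d)=g'\cdot(u,v)+\nu\cdot(y,-x)\,.
\]
Hence $\Delta=\lambda g-\nu f\in I$.

Otherwise $f,g$ is a regular sequence, as $S$ is factorial. Then $S/(f,g)$ is
Artinian Gorenstein, so its socle lies in every nonzero ideal. The ideal
$I/(f,g)$ is nonzero by the hypothesis on $R$, and the class of $\Delta$ is in
the socle because $x\Delta=df-bg$ and $y\Delta=ag-cf$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dual}]
As in \cite[Proposition 2.4]{CDEKPU}, consider the injective map $\m^*\to Z$
given by $\varphi\mapsto(\varphi(y),-\varphi(x))$. For $(a,b)\in Z$,
Lemma~\ref{det} says that the assignment $x\mapsto-b$, $y\mapsto a$ respects
every relation on $x,y$. Thus the map is also surjective.

The image $(y,-x)$ of $\iota$ is not in $\m Z\subset\m^2R^2$, so $\m^*$ has
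minimal generators $\iota,\varphi_1,\dots,\varphi_n$. A relation
$r_0\iota+\sum r_l\varphi_l=0$ has its coefficients in $\m$, and for
$r_1,\dots,r_n\in\m$ this equation is equivalent, by \eqref{swap}, to
$r_0+\sum\varphi_l(r_l)\in\soc R$. Therefore
\[
(r_0,r_1,\dots,r_n)\longmapsto
\Bigl(r_0+\sum_l\varphi_l(r_l),\,r_1,\dots,r_n\Bigr)
\]
is an isomorphism from $\syz_1(\m^*)$ to $\soc R\oplus\m^n$.
\end{proof}

\section{The summands of $\m^*$ and of $\syz_2(k)$}\label{secsummands}

\begin{proof}[Proof of Theorem~\ref{indec}]
Since $\m$ is indecomposable and not cyclic, neither $R$ nor $k$ is a direct
summand of $\m$. The first fact shows that no map $\m\to R$ is onto, so $\m^*$
is the $R$-algebra $\End_R(\m)$, with $\iota=1$. The second shows that
$\soc R\subset\m^2$.

We claim that if $\m^*=A\oplus B$ as $R$-modules, then $\m A=0$ or $\m B=0$.
For $\varphi\in A$, $\psi\in B$ and $r\in\m$, applying \eqref{swap} to either
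factor gives
\begin{equation}\label{product}
r\,(\varphi\circ\psi)=\varphi(r)\,\psi=\psi(r)\,\varphi\in A\cap B=0\,.
\end{equation}
Write $1=p+q$ with $p\in A$ and $q\in B$. By \eqref{product}, the endomorphism
$pq=qp$ kills $\m^2$ and maps $\m$ into $\soc R\subset\m^2$. Hence $p^2q^2=0$.
The polynomials $T^2$ and $(1-T)^2$ are comaximal, so
$\m=\Ker p^2\oplus\Ker q^2$, and therefore $p^2=0$ or $q^2=0$. By symmetry we
may assume that $q^2=0$. Then $p=1-q$ is invertible, and \eqref{product} with
$\varphi=p$ gives $\m B=0$, as claimed.

Now write $\m^*$ as a direct sum of indecomposable modules. By the claim, all
but at most one of them are killed by $\m$, and so are isomorphic to $k$.
\end{proof}

\begin{prop}[{cf.\ \cite[Proposition 4.1]{CDEKPU}}]\label{dec}
If $e=2$ and $\m$ is decomposable, then $\m$ is a direct sum of two cyclic
modules and $\syz_2(k)\cong\m\oplus k^a$ for some $a\ge0$.
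\end{prop}

\begin{proof}
As $\mu(\m)=2$, we have $\m=Rx\oplus Ry$ for some $x,y$. Thus $xy=0$ and
$\syz_2(k)=(0:x)\oplus(0:y)$. From $Ry\subset(0:x)\subset\m$ we get
$(0:x)=Ry\oplus\bigl(Rx\cap(0:x)\bigr)$, and the second summand is killed by
both $x$ and $y$. The same holds with $x$ and $y$ exchanged.
\end{proof}

\section{Proof of Theorem~\ref{recurrence} and conclusions}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{recurrence}]
For $i\ge1$ put $D_i=\bigoplus_{j=0}^{i-2}\syz_j(k)^{h_{i-j-1}}$. Then
\begin{equation}\label{D}
D_1=0\qquad\text{and}\qquad
D_i\cong k^{h_{i-1}}\oplus\syz_1(D_{i-1})\quad\text{for }i\ge2\,,
\end{equation}
and \eqref{golod} says that $\mu(D_i)=\beta_i-\binom ei$. Since $h_l=0$ for
$l>e$, we have to show that $\syz_i(k)\cong D_i$ for $i>e$.

\medskip
\noindent\textbf{Step 1: The complex $F/K$.}
Let $F$ be the minimal free resolution of $k$, and let $\alpha\colon K\to F$ be
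a chain map extending the identity of $K_0=R=F_0$. We recall Serre's argument
\cite{Se} that every $\alpha_i$ is split injective. Suppose that $\alpha_{i-1}$
is, and let $z\in K_i$ satisfy $\alpha_i(z)\in\m F_i$. Then
$\alpha_{i-1}(\partial z)=\partial\alpha_i(z)\in\m^2F_{i-1}$, so
$\partial z\in\m^2K_{i-1}$. In the standard bases of $K$, indexed by subsets
$T$ of $\{1,\dots,e\}$, the coordinates of $\partial z$ are the sums
$\sum_{s\notin T}\pm x_s\,z_{T\cup\{s\}}$. As the $x_s$ are linearly
independent modulo $\m^2$, it follows that $z\in\m K_i$. Thus $\alpha_i$ is a
map of finite free modules that is injective modulo $\m$, so it is split
injective.

Consequently $G=F/\alpha(K)$ is a complex of free modules with
$\partial G\subset\m G$ and $\rank G_i=\beta_i-\binom ei$. The long exact
homology sequence gives $H_i(G)\cong H_{i-1}(K)\cong k^{h_{i-1}}$ for $i\ge2$.

\medskip
\noindent\textbf{Step 2: Counting generators.}
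Set $C_i=G_i/\partial G_{i+1}$. Because $\partial G\subset\m G$, we have
$\mu(C_i)=\beta_i-\binom ei$ and $\partial G_i=\syz_1(C_{i-1})$. The surjection
$C_i\to\partial G_i$ has kernel $H_i(G)$, so for $i\ge2$ there is an exact
sequence
\begin{equation}\label{ses}
0\longrightarrow k^{h_{i-1}}\longrightarrow C_i\longrightarrow
\syz_1(C_{i-1})\longrightarrow0\,.
\end{equation}

We show by induction that $C_i\cong D_i$ for all $i\ge1$. First, $C_1=0$
because $\beta_1=e$. If $C_{i-1}\cong D_{i-1}$, then \eqref{golod} and
\eqref{D} give
\[
\mu(C_i)=\beta_i-\binom ei=\mu(D_i)=h_{i-1}+\mu(\syz_1(C_{i-1}))\,.
\]
Tensoring \eqref{ses} with $k$ and comparing dimensions, we see that
$k^{h_{i-1}}\to C_i/\m C_i$ is injective. This map of vector spaces has a left
inverse, whose composite with $C_i\to C_i/\m C_i$ splits \eqref{ses}. Hence
$C_i\cong D_i$ by \eqref{D}.

Finally, for $i>e$ we have $K_i=0$, so
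$\syz_i(k)\cong F_i/\partial F_{i+1}=C_i\cong D_i$.
\end{proof}

\begin{cor}[{cf.\ \cite[Corollary 1]{Bu}}]\label{finite}
If \eqref{golod} holds for $i\le e+1$, then $R$ is Golod.
\end{cor}

\begin{proof}
The induction above runs as far as $i=e+1$ and gives
$\syz_{e+1}(k)\cong D_{e+1}$. For $i>e+1$ we have $h_{i-1}=0$, so
$D_i\cong\syz_1(D_{i-1})$ by \eqref{D}. Hence $\syz_i(k)\cong D_i$ for all
$i>e$, and counting generators gives \eqref{golod} for these $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
If $e\le1$, then $R$ is a discrete valuation ring and the only nonzero syzygies
of $k$ are $k$ and $\m\cong R$. Let $e=2$. By Proposition~\ref{dual} we have
$\syz_1(\m)=\syz_2(k)\cong\m^*$, and the class of finite direct sums of copies
of $k$, $\m$ and $\m^*$ is closed under $\syz_1$. This class therefore contains
every $\syz_i(k)$. If $\m$ is indecomposable, the modules $k$, $\m$ and $N$ of
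Theorem~\ref{indec} suffice. Otherwise $k$ and the two cyclic summands of $\m$
suffice, by Proposition~\ref{dec}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Av}
L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on
commutative algebra (Bellaterra, 1996), Progr. Math. 166, Birkh\"auser, Basel,
1998, 1--118.

\bibitem{Bu}
J.~Burke, \emph{Higher homotopies and Golod rings}, arXiv:1508.03782 (2015).

\bibitem{CDEKPU}
D.~T. Cuong, H.~Dao, D.~Eisenbud, T.~Kobayashi, C.~Polini and B.~Ulrich,
\emph{Syzygies of the residue field over Golod rings}, arXiv:2408.13425,
version dated March 2, 2025.

\bibitem{CK}
D.~T. Cuong and T.~Kobayashi, \emph{On direct summands of syzygies of the
residue field of a local ring}, arXiv:2510.24220 (2025).

\bibitem{Go}
E.~S. Golod, \emph{Homologies of some local rings}, Dokl. Akad. Nauk SSSR 144
(1962), 479--482.

\bibitem{KM}
T.~Kobayashi and Y.~Mifune, \emph{Uniform dominance of Golod local rings},
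arXiv:2611.28910 (2026).

\bibitem{Sc}
G.~Scheja, \emph{\"Uber die Bettizahlen lokaler Ringe}, Math. Ann. 155 (1964),
155--172.

\bibitem{Se}
J.-P. Serre, \emph{Sur la dimension homologique des anneaux et des modules
noeth\'eriens}, in: Proceedings of the International Symposium on Algebraic
Number Theory (Tokyo and Nikko, 1955), Science Council of Japan, Tokyo, 1956,
175--189.

\bibitem{Wi}
H.~Wiebe, \emph{\"Uber homologische Invarianten lokaler Ringe}, Math. Ann. 179
(1969), 257--274.

\end{thebibliography}
\end{document}
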